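\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\I}{{\mathcal I}}
\newcommand{\R}{{\mathcal R}}
\renewcommand{\S}{{\mathcal S}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\bd}{[\kappa]^{<\kappa}}
\newcommand{\restr}{{\upharpoonright}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Classifying iterated ideal operators]{Classifying iterated ideal operators over higher indescribability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the ideals obtained from the higher indescribability ideals on $\kappa$ by applying the ineffability, Ramsey and strongly Ramsey subset operators, in any order and for fewer than $\kappa^+$ steps. Two explicit ordinal invariants decide both inclusion and reflection between these ideals. This sharpens the generation theorem of Cody and Holy for these operators, and gives the optimal form of their extension of Baumgartner's lemma.
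\end{abstract}

\maketitle

\section{Introduction}

Ineffability, Ramseyness and strong Ramseyness each give rise to an operator on ideals. These are the operator $\I$ of Baumgartner \cite{Bau77}, the operator $\R$ of Feng \cite{Feng}, and the operator $\S$ of Holy \cite{Holy}. Extending \cite{Bau75,Feng,Cod20}, Cody and Holy \cite{CH} studied their iterates over the indescribability ideals $\Pi^1_\xi(\kappa)$ for $\xi<\kappa^+$. Their generation theorem \cite[Theorem 9.4]{CH} gives
\[\O^{\gamma+1}(\Pi^1_\xi(\kappa))=\overline{\O_0(\O^\gamma(\Pi^1_\xi(\kappa)))\cup\Pi^1_{\xi+1+2\gamma+1}(\kappa)},\]
where $\O_0$ is the pre-operator of $\O$. Their extension of Baumgartner's lemma \cite[Theorem 3.8]{CH} says that, modulo $\I^{\gamma+1}(\bd)$, almost every $\alpha$ in the domain of a list tops a homogeneous set that is positive for the corresponding $\gamma$-th iterate of $\I$ over every indescribability ideal on $\alpha$.

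Cody and Holy asked about analogues for $\R$. Several of their questions were answered by Cody, Lambie-Hanson and Zhang \cite[Section 4]{CLZ}, who show in particular that $\kappa\notin\R^2(\bd)$ is stronger than $\kappa\notin\R(\Pi^1_\xi(\kappa))$ for all $\xi<\kappa^+$. Earlier comparisons between different operators include Gitman's theorem that strongly Ramsey cardinals are limits of completely Ramsey cardinals \cite{Git}, and the inclusions between large cardinal ideals found by Holy and L\"ucke \cite{HL}.

These results compare particular pairs of ideals. Here we compare all pairs, and we allow the operators to be mixed. A \emph{word} $w$ specifies an indescribability ideal and a sequence of fewer than $\kappa^+$ operators from $\{\I,\R,\S\}$ to be applied to it. Let $J_w$ be the resulting ideal, and let $K_w$ be obtained by replacing the last operator with its pre-operator. We assign to $w$ a \emph{rank} $\rho(w)$ and a \emph{degree} $d(w)$. Whenever $J_w$ is proper and contains $\Pi^1_1(\kappa)$, Theorems \ref{main} and \ref{baum} give the following for every word $v$.
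\begin{itemize}
\item The two parts of $J_w=\overline{K_w\cup\Pi^1_{<d(w)}(\kappa)}$ depend only on the rank and only on the degree, respectively. Moreover, $K_v\subseteq K_w$ if and only if $\rho(v)\le\rho(w)$.
\item $J_v\subseteq J_w$ if and only if $\rho(v)\le\rho(w)$ and $d(v)\le d(w)$.
\item Every $J_w$-positive set is $J_v$-positive below one of its elements if and only if $(\rho(v),d(v))$ lexicographically precedes $(\rho(w),d(w))$.
\item Baumgartner's lemma holds modulo $J_w$, with $J_v$-positive homogeneous sets, if and only if $\rho(v)<\rho(w)$. Its version for regressive functions holds if and only if $\rho(\R v)<\rho(w)$.
\end{itemize}

The three operators behave quite differently. For example, $\S(J_w)$ depends only on $d(w)$, so that
\[\S^2(\bd)=\S(\Pi^1_1(\kappa)).\]
Thus the separations proved for $\I$ in \cite{CH} and for $\R$ in \cite{CLZ} fail for $\S$. We also answer the question about $\S^2$ in \cite[Remark 5.4]{CH}, and prove the proper containments for general operators that were left open at \cite[Corollary 9.9 and Theorem 9.12]{CH}. Answers to the questions of \cite[Section 10]{CH} reappear as special cases; in view of \cite{CLZ}, we claim no priority for those.

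Section \ref{s:review} collects the results that we quote, and Section \ref{s:words} introduces the invariants. Section \ref{s:expr} deals with the degree, and Section \ref{s:pre}, which contains the main argument, deals with the rank. The two theorems are proved in Sections \ref{s:main} and \ref{s:baum}, and are applied to single operators in Section \ref{s:single}.

Throughout, $\kappa$ is inaccessible. Ideals on $\kappa$ contain all bounded sets and may be improper. We write $J^+=\mathcal P(\kappa)\setminus J$ and $\overline{J\cup K}=\{X\cup Y\mid X\in J,\ Y\in K\}$.

A \emph{$\kappa$-list} is a sequence $y=\langle y_\alpha\mid\alpha<\kappa\rangle$ with $y_\alpha\subseteq\alpha$, and $H$ is \emph{homogeneous} for $y$ if $y_\beta=y_\alpha\cap\beta$ for all $\beta<\alpha$ in $H$. A set $X\subseteq\kappa$ is \emph{subtle} if every $\kappa$-list has a two-element homogeneous subset of $X\cap D$ for every club $D$. A function $f\colon[\kappa]^{<\omega}\to\kappa$ is \emph{regressive} if $f(s)<\min s$, except that $f(s)=0$ when $s$ is empty or contains $0$. A set $H$ is \emph{homogeneous} for $f$ if $f$ is constant on each $[H]^n$.

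A \emph{weak $\kappa$-model} is a transitive $M\models\ZFC^-$ of size $\kappa$ with $\kappa\in M$. We consider pairs $(M,U)$ in which $M$ is such a model and $U$ is an ultrafilter on $\mathcal P(\kappa)\cap M$ that is \emph{$M$-normal} (closed under diagonal intersections of sequences from $M$) and \emph{$\kappa$-amenable} ($\{i\mid Z_i\in U\}\in M$ whenever $\langle Z_i\mid i<\kappa\rangle\in M$). Such a pair is an \emph{$\R$-pair for $J$} if all countable intersections of members of $U$ are in $J^+$. It is an \emph{$\S$-pair for $J$} if $M^{<\kappa}\subseteq M$ and $U\subseteq J^+$.

\begin{definition}
An \emph{$\I$-test} on $\kappa$ is a $\kappa$-list, an \emph{$\R$-test} is a regressive function, and an \emph{$\S$-test} is a subset of $\kappa$. Let $J$ be an ideal, $y$ an $\O$-test and $X\subseteq\kappa$.
\begin{itemize}
\item For $\O\in\{\I,\R\}$, put $X\in\O^y(J)^+$ if some $H\subseteq X$ in $J^+$ is homogeneous for $y$.
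\item Put $X\in\S^y(J)^+$ if there is an $\S$-pair $(M,U)$ for $J$ such that $y\in M$ and $X$ contains a member of $U$.
\end{itemize}
In each case, $\O(J)^+$ is the intersection of the $\O^y(J)^+$ over all $\O$-tests $y$.
\end{definition}

The usual definition of $\S$ requires $X\in U$. It gives the same operator, since $y$ may code $X$. With our version, every $\O^y(J)^+$ is closed under supersets. Note also that a test $y$ is a subset of $V_\kappa$, and that $y\restr\alpha:=y\cap V_\alpha$ is a test of the same type on $\alpha$ for inaccessible $\alpha<\kappa$.

\section{Review of higher indescribability}\label{s:review}

\subsection{Formulas and ideals}

We use the formulas of \cite{Bag,Cod24}; see also \cite[Section 2]{CH}. The $\Pi^1_0$- and $\Sigma^1_0$-formulas over $V_\kappa$ have only first order quantifiers. A $\Pi^1_{\xi+1}$-formula is a $\Sigma^1_\xi$-formula preceded by a finite block of universal second order quantifiers. For limit $\xi$, a $\Pi^1_\xi$-formula is a conjunction $\bigwedge_{\zeta<\xi}\varphi_\zeta$, where $\varphi_\zeta$ is $\Pi^1_\zeta$. The $\Sigma^1_\xi$-formulas are defined dually. First order parameters are allowed, as are finitely many second order parameters and free variables.

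Fix bijections $b_\xi\colon\kappa\to\xi$ for $\kappa\le\xi<\kappa^+$. The canonical function $f_\xi$ sends $\alpha$ to the order type of $b_\xi[\alpha]$; for $\xi<\kappa$ it has constant value $\xi$. The \emph{restriction} $\varphi|_\alpha$ is formed recursively, by intersecting second order parameters with $V_\alpha$ and, in a conjunction or disjunction of length $\xi\ge\kappa$, retaining only the terms with index in $b_\xi[\alpha]$. It is a well-defined formula over $V_\alpha$ for all regular $\alpha$ in some club \cite[Lemma 2.10]{CH}.

For $0<\xi<\kappa^+$, we have $X\in\Pi^1_\xi(\kappa)$ if some $\Pi^1_\xi$-sentence $\varphi$ holds in $V_\kappa$ while $V_\alpha\models\varphi|_\alpha$ for no $\alpha\in X$. We let $\Pi^1_{-1}(\kappa)=\bd$ and $\Pi^1_0(\kappa)=\NS_\kappa$. These are ideals, and they increase with $\xi$ \cite{Cod24}. We abbreviate
\[P_d=\Pi^1_{<d}(\kappa)=\bigcup_{-1\le\xi<d}\Pi^1_\xi(\kappa),\qquad \Pi^1_\infty(\kappa)=\bigcup_{\xi<\kappa^+}\Pi^1_\xi(\kappa).\]
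Treating existential witnesses as parameters, we obtain the following principle.
\begin{itemize}
\item[$(*)$] If a $\Pi^1_\xi$- or $\Sigma^1_{\xi+1}$-sentence $\varphi$ holds in $V_\kappa$, then $V_\alpha\models\varphi|_\alpha$ for all inaccessible $\alpha<\kappa$ outside a set in $P_{\xi+1}$.
\end{itemize}

\begin{fact}[{\cite[Theorem 3.4]{CH}}]\label{f:subtle}
If $X\subseteq\kappa$ is subtle and $y$ is a $\kappa$-list, then there is an inaccessible $\alpha\in X$ such that $\{\beta\in X\cap\alpha\mid y_\beta=y_\alpha\cap\beta\}\notin\Pi^1_\infty(\alpha)$.
\end{fact}

\begin{fact}[{\cite[Lemma 3.6, Proposition 7.6 and Corollary 7.9]{CH}}]\label{f:two}
If $\O\in\{\I,\R,\S\}$ and $J$ is an ideal, then $\O(J)$ is an ideal containing $J$. If $d<\kappa^+$ and $P_d\subseteq J$, then $P_{d+2}\subseteq\O(J)$.
\end{fact}

\begin{fact}[{\cite{Cod24}, see \cite[Theorem 6.1]{CH}}]\label{f:expr}
For $\xi<\kappa^+$, there is a $\Pi^1_{\xi+1}$-formula $\varphi(X)$ that defines $\Pi^1_\xi(\kappa)^+$ over $V_\kappa$, such that $\varphi|_\alpha$ defines $\Pi^1_{f_\xi(\alpha)}(\alpha)^+$ over $V_\alpha$ for all regular $\alpha$ in some club.
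\end{fact}

\subsection{Frames}

We need to reflect sequences of operators as well as ordinals. A \emph{frame} at $\kappa$ is a bijection $e\colon\kappa\to N$, where $N$ is a weak $\kappa$-model with $V_\kappa\in N$. Any $\kappa$ many elements of $H(\kappa^+)$ belong to some such $N$. Put $N_\alpha=e[\alpha]$. For club many $\alpha$,
\[V_\kappa\in N_\alpha\prec N\quad\text{and}\quad N_\alpha\cap V_\kappa=V_\alpha.\]
Let $E$ be the set of inaccessible $\alpha<\kappa$ with these properties. Since inaccessibility is a $\Pi^1_1$-property, $\kappa\setminus E\in P_2$.

For $\alpha\in E$, let $\pi_\alpha$ be the transitive collapse of $N_\alpha$. For an ordinal $\xi\in N$, we have $\pi_\alpha(\xi)=f_\xi(\alpha)$ on a club. Likewise, for any given $p$, the set $E$ and the values $\pi_\alpha(p)$ are independent of the frame modulo $\NS_\kappa$.

If $\alpha\in E$, then $e^\alpha=\pi_\alpha\circ e\restr\alpha$ is a frame at $\alpha$. Its associated set of inaccessibles is $E\cap\alpha$, and its collapsing map at $\beta\in E\cap\alpha$ sends $\pi_\alpha(p)$ to $\pi_\beta(p)$ for $p\in N_\beta$. We always use this frame when we apply a result at $\alpha$.

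A frame provides two kinds of coding.
\begin{itemize}
\item[(C1)] Sets $p^\alpha\subseteq V_\alpha$, for $\alpha$ in a subset of $E$, \emph{cohere} on $H$ if $p^\beta=p^\alpha\cap V_\beta$ for all $\beta<\alpha$ in $H$. This means exactly that $H$ is homogeneous for the list of the sets $e^{-1}[p^\alpha]$. Finitely many such sequences can be merged into one. Coherent singletons are equal.
\item[(C2)] Given finitely many $p\subseteq V_\kappa$, there is $a\subseteq\kappa$ such that for $\alpha\in E$, every weak $\alpha$-model containing $a\cap\alpha$ contains $e^\alpha$ and each $p\cap V_\alpha$. Indeed, let $a$ code $\{(i,j)\mid e(i)\in e(j)\}$ and the sets $e^{-1}[p]$ by G\"odel pairing. Then $e^\alpha$ is recovered as a Mostowski collapse.
\end{itemize}

\section{Words and their invariants}\label{s:words}

\subsection{Ideals and pre-operators}

\begin{definition}
A \emph{word} over $\kappa$ is a pair $w=(\xi,\langle\O_i\mid i<\gamma\rangle)$, where $\xi\in\{-1\}\cup\kappa^+$, $\gamma<\kappa^+$ and $\O_i\in\{\I,\R,\S\}$. In an \emph{extended word}, we also allow $\xi=\infty$. We call $w$ \emph{basic}, a \emph{successor} or a \emph{limit} according as $\gamma$ is zero, a successor or a limit. A basic word is written $[\xi]$, and $\O w$ is the result of appending $\O$ to $w$. Initial segments of $w$ have the same $\xi$. Let
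\[J_{[\xi]}=\Pi^1_\xi(\kappa),\qquad J_{\O w}=\O(J_w),\]
and for limit $w$, let $J_w$ be the union of the $J_t$ over proper initial segments $t$ of $w$.
\end{definition}

From now on, we work with a frame whose range $N$ contains the words under discussion. If $\alpha\in E$ and $w\in N_\alpha$, then $\pi_\alpha(w)$ is an (extended) word over $\alpha$. Its initial segments are the $\pi_\alpha(t)$ for initial segments $t\in N_\alpha$ of $w$. We write $J_w(\alpha)$ for its ideal. For all other $\alpha<\kappa$, let $J_w(\alpha)=\mathcal P(\alpha)$. The \emph{trace} of $X\subseteq\kappa$ is
\[\Tr_w(X)=\{\alpha\in E\mid X\cap\alpha\notin J_w(\alpha)\}.\]

\begin{definition}
For a word $w=\O u$, put $X\notin K_w$ if for every $\O$-test $y$ and every club $D\subseteq\kappa$ there is $\alpha\in X\cap E$ with
\[X\cap E\cap D\cap\alpha\in\O^{y\restr\alpha}(J_u(\alpha))^+.\]
For basic $w$, let $K_w=\bd$. For limit $w$, let $K_w$ be the union of the $K_t$ over successor initial segments $t$ of $w$.
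\end{definition}

On sets of inaccessible cardinals, $K_{\O u}$ is the value $\O_0(J_u)$ of the pre-operator from \cite[Definition 8.2]{CH}. An $\alpha$ as above is a limit point of $D$. Hence $K_w$ does not depend on the frame, and if $w$ is not basic and $X\notin K_w$, then $X\cap E\cap D\notin K_w$ for every club $D$. Each $K_w$ contains the bounded sets and is closed under subsets. We will not need closure under unions.

\begin{fact}\label{f:models}
Suppose $\O\in\{\R,\S\}$, $X\subseteq E$, $X\notin K_{\O u}$ and $a\subseteq\kappa$. Then there are $\alpha\in X$ and an $\O$-pair $(M,U)$ for $J_u(\alpha)$ with $a\cap\alpha\in M$ and $X\cap\alpha\in U$.
\end{fact}

For $\S$, this is the definition, applied to a test coding $a$ and $X$. For $\R$, it is one half of Holy's theorem that the pre-Ramsey operator agrees with its model version \cite[Theorem 9.1]{Holy}, restated in \cite[Theorem 8.4]{CH}.

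\subsection{Degree and rank}

All arithmetic below is ordinal arithmetic, with $-1+1=0$. Let $\Omega=\kappa^{++}$ and $\Theta=\Omega^{\omega+1}$.

\begin{definition}
The \emph{degree} of $w=(\xi,\langle\O_i\mid i<\gamma\rangle)$ is $d(w)=\xi+1+2\gamma$, or $\kappa^++2\gamma$ if $\xi=\infty$. The \emph{rank} is defined by $\rho([\xi])=0$,
\begin{align*}
\rho(\I w)&=\rho(w)+1,\\
\rho(\R w)&=\Omega^2\cdot\rho(w)+\Omega\cdot(d(w)+1),\\
\rho(\S w)&=\Theta\cdot(d(w)+1),
\end{align*}
and by taking suprema at limits. We write $v\prec w$ if either $\rho(v)<\rho(w)$, or $\rho(v)=\rho(w)$ and $d(v)<d(w)$.
\end{definition}

Fact \ref{f:two} and induction give $P_{d(w)}\subseteq J_w$ for every word $w$. We use this freely.

\begin{lemma}\label{l:rank}
The following hold for extended words.
\begin{enumerate}
\item Ranks strictly increase along initial segments. The ordinals $\rho(u)$, $\rho(\I u)$ and $\rho(\R u)$ lie in the same interval of the form $[\Theta\cdot a,\Theta\cdot(a+1))$.
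\item If $\rho(w)=\rho(\O u)$, then $w=\O u'$ for some $u'$.
\item $\rho(\R u)<\rho(\R u')$ if and only if $u\prec u'$, and $\rho(\S u)<\rho(\S u')$ if and only if $d(u)<d(u')$.
\item If $\alpha\in E$ and $v,w\in N_\alpha$, then the ranks of $\pi_\alpha(v)$ and $\pi_\alpha(w)$, computed over $\alpha$, compare in the same way as those of $v$ and $w$. The same holds for degrees.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The second assertion holds because $\Omega^2\cdot\Theta=\Theta$ and $\Theta$ is additively indecomposable. By induction, it follows that $\rho(w)<\Theta\cdot(d(w)+1)$. Thus $\S$ increases the rank, as $\I$ and $\R$ evidently do.

(2) The rank of a basic word is $0$, that of $\I u$ is a successor, and that of a limit word is a limit of cofinality at most $\kappa$. The ranks of $\R u$ and $\S u$ have cofinality $\Omega$. The latter is a multiple of $\Theta$, and by (1) the former is not.

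(3) is immediate, since degrees are less than $\Omega$.

(4) Write $\rho(w)$ in base $\Omega$, with coefficients $c_k$ for $k\le\omega+1$. Only finitely many are nonzero, and ranks are compared at the largest index where they differ. The coefficients obey a recursion that does not mention $\Omega$.
\begin{itemize}
\item $\I$ adds one to $c_0$.
\item $\R$ moves $c_n$ to place $n+2$ for each $n<\omega$, keeps $c_\omega$ and $c_{\omega+1}$, and sets $c_1=d(w)+1$ and $c_0=0$.
\item $\S$ sets $c_{\omega+1}=d(w)+1$ and clears all other places.
\item At a limit, it may be that $c_{\omega+1}$ and $c_\omega$ are eventually constant while the largest finite index in use tends to $\omega$. Then we add one to $c_\omega$ and clear the finite places. Otherwise there is a largest $k$ such that $c_k$ is not eventually constant. We keep the eventual values above $k$, take the limit at $k$, and clear the places below $k$.
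\end{itemize}
All degrees and coefficients have the form $\zeta$ or $\kappa^++\zeta$ with $\zeta<\kappa^+$. If $\kappa^+$ is treated as a formal symbol, the recursion is absolute for transitive models of $\ZFC^-$. So the degree and coefficients of $\pi_\alpha(w)$ are obtained by replacing $\zeta$ with $\pi_\alpha(\zeta)$ and $\kappa^+$ with $\alpha^+$. This preserves order.
\end{proof}

\section{Expressibility and reflection}\label{s:expr}

Our first lemma adapts \cite[Lemmas 6.3 and 7.14]{CH} to words. Say that a formula $\varphi$ \emph{describes} a relation if it defines that relation over $V_\kappa$ and, for all $\alpha\in E$ in some club, $\varphi|_\alpha$ defines the corresponding relation over $V_\alpha$. Here $J_w$ corresponds to $J_w(\alpha)$.

\begin{lemma}\label{l:expr}
Let $w$ be a word of degree $d$, and let $\O\in\{\I,\R,\S\}$. Then $X\notin J_w$ is described by a $\Pi^1_d$-formula $\varphi_w(X)$, and $X\in\O^Y(J_w)^+$ is described by a $\Sigma^1_{d+1}$-formula $\psi(X,Y)$.
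\end{lemma}

\begin{proof}
We use induction on the length of $w$. For basic $w$, take $\varphi_w$ from Fact \ref{f:expr}, or let it express unboundedness if $d=0$.

For limit $w$, form a conjunction of length $d$ that has $\varphi_t$ in position $d(t)$ for each successor initial segment $t$, and trivially true sentences elsewhere. Its only second order parameters are those of the basic formula. For $\alpha\in E$ in a club, its restriction is equivalent to the conjunction of the $\varphi_t|_\alpha$ with $t\in N_\alpha$. Taking the diagonal intersection along $e$ of the clubs for the $\varphi_t$, we see that it describes $X\notin J_w$.

Given $\varphi_w$, we now construct $\psi$, and then put $\varphi_{\O w}=\forall Y\,\psi$. A set $Y$ that is not a test is read as the trivial test. If $\theta$ has only first order quantifiers, then $\theta\wedge\varphi_w$ and $\theta\to\varphi_w$ can be written as $\Pi^1_d$-formulas, by renaming bound variables and moving $\theta$ into each first order matrix. This operation commutes with restriction. So for $\O\in\{\I,\R\}$ we may take
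\[\exists H\,(H\subseteq X\text{ is homogeneous for }Y\ \wedge\ \varphi_w(H)).\]

For $\O=\S$, quantify existentially over a subset of $V_\kappa$ that codes $M$, its satisfaction relation, and $U$. Since $V_\kappa$ is closed under ${<}\kappa$-sequences, all requirements other than $U\subseteq J_w^+$ are first order in the code, $X$ and $Y$, uniformly for inaccessible cardinals. If $d=0$, so is $U\subseteq J_w^+$. Otherwise this requirement has the form $\forall Z\,(\theta\to\varphi_w(Z))$. If $d$ is a successor, absorb $\forall Z$ into the leading block. If $d$ is a limit, do this separately for each conjunct $\varphi_t$. The result is $\Pi^1_d$, as required.
\end{proof}

\begin{lemma}\label{l:refl}
Let $w$ be a word of degree $d$, and let $X\subseteq\kappa$.
\begin{enumerate}
\item If $X\in J_w$, then $\Tr_w(X)\in P_d$.
\item If $X\notin J_w$, then $E\setminus\Tr_w(X)\in P_{d+1}$.
\item Let $y$ be an $\O$-test and $T=\{\alpha\in E\mid X\cap\alpha\in\O^{y\restr\alpha}(J_w(\alpha))^+\}$. If $X\in\O^y(J_w)^+$, then $E\setminus T\in P_{d+1}$. Otherwise, $T\in P_{d+2}$.
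\end{enumerate}
\end{lemma}

\begin{proof}
For (2) and (3), apply $(*)$ to $\varphi_w(X)$, to $\psi(X,y)$, and to the negation of $\psi(X,y)$. Item (1) is trivial if $d=0$. If $d$ is a successor, apply $(*)$ to the $\Sigma^1_d$-sentence $\neg\varphi_w(X)$. If $w$ is a limit, then $X\in J_t$ for a successor initial segment $t$, and $\Tr_w(X)\setminus\Tr_t(X)$ is bounded.
\end{proof}

The next proof is the argument of Baumgartner \cite{Bau75} that also underlies \cite[Theorem 9.4]{CH}.

\begin{lemma}\label{l:gen}
For every word $w$, we have $J_w=\overline{K_w\cup P_{d(w)}}$.
\end{lemma}

\begin{proof}
The basic case is trivial, and the limit case follows from the successor case by taking unions. So let $w=\O u$.

Suppose $X\notin J_w$, $D$ is club and $y$ is an $\O$-test. Since $P_2\subseteq J_w$, the set $Y=X\cap E\cap D$ is not in $J_w$, and hence is in $\O^y(J_u)^+$. As $P_{d(u)+1}\subseteq J_w$, Lemma \ref{l:refl}(3) gives $\alpha\in Y$ with $Y\cap\alpha\in\O^{y\restr\alpha}(J_u(\alpha))^+$. This proves $K_w\subseteq J_w$, and hence one inclusion.

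If $X\in J_w$, choose $y$ with $X\notin\O^y(J_u)^+$. The set $T$ of Lemma \ref{l:refl}(3) for $u$ is in $P_{d(w)}$, and $y$ witnesses that $X\setminus T\in K_w$.
\end{proof}

The following extends \cite[Lemmas 5.2 and 5.3]{CH}. The induction is the same, but Lemma \ref{l:refl}(1) replaces the combinatorial argument used there for $\I$ and $\R$.

\begin{lemma}\label{l:non}
If $w$ is a word and $X\notin J_w$, then $X\setminus\Tr_w(X)\notin J_w$.
\end{lemma}

\begin{proof}
We use induction on $\kappa$. Let $Y=X\setminus\Tr_w(X)$. If $\alpha\in\Tr_w(X)$, then the lemma at $\alpha$ gives $Y\cap\alpha\notin J_w(\alpha)$. Hence $X\subseteq Y\cup\Tr_w(Y)$. If $Y\in J_w$, then $\Tr_w(Y)\in P_{d(w)}\subseteq J_w$, and so $X\in J_w$.
\end{proof}

In particular, if $\S^2(\bd)$ is proper, then the set of $\alpha<\kappa$ for which $\S^2([\alpha]^{<\alpha})$ is improper is positive for it. This answers the question in \cite[Remark 5.4]{CH}.

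\section{Comparing pre-operators}\label{s:pre}

Let $v=\O u$ be an extended word, let $X\subseteq E$, and let $y$ be an $\O$-test. We call $\alpha\in X$ a \emph{$v$-point} for $(X,y)$ if
\[\begin{cases}
\{\beta\in X\cap\alpha\mid y_\beta=y_\alpha\cap\beta\}\notin J_u(\alpha)&\text{in case }\O=\I,\\
X\cap\alpha\in\O^{y\restr\alpha}(J_u(\alpha))^+&\text{in case }\O\in\{\R,\S\}.
\end{cases}\]
A $v$-point satisfies the second condition also when $\O=\I$, and it remains a $v$-point if $X$ is enlarged.

\begin{proposition}\label{key}
Suppose $v$ is a successor extended word, $w$ is a word, and $\rho(v)\le\rho(w)$. If $X\subseteq E$ and $X\notin K_w$, then $(X,y)$ has a $v$-point for every test $y$ of the appropriate type.
\end{proposition}

We will prove this by induction on $\kappa$, for all frames at once. We first derive two consequences, which the induction will use at smaller cardinals.

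\subsection{Consequences of the inductive hypothesis}

\begin{lemma}\label{l:cons}
Assume that Proposition \ref{key} holds at $\kappa$, and let $w$ be a word.
\begin{enumerate}
\item If $v$ is a word with $\rho(v)\le\rho(w)$, then $K_v\subseteq K_w$. If also $d(v)\le d(w)$, then $J_v\subseteq J_w$.
\item If $v$ is an extended word with $v\prec w$, then every $X\subseteq E$ in $J_w^+$ meets $\Tr_v(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For the first assertion, it suffices to consider successors $v$, and then $w$ is not basic. If $X\notin K_w$, apply the proposition to $X\cap E\cap D$ for each club $D$ to see that $X\notin K_v$. The second assertion follows by Lemma \ref{l:gen}.

(2) By Lemma \ref{l:gen}, $X\notin K_w$. If $\rho(v)<\rho(w)$, then $\rho(\I v)\le\rho(w)$, and an $\I v$-point for $X$ and any list lies in $X\cap\Tr_v(X)$. Otherwise the ranks agree and $d(v)<d(w)$, so $v$ is a word. By (1), $X\notin J_v$. Hence $E\setminus\Tr_v(X)\in P_{d(v)+1}\subseteq J_w$ by Lemma \ref{l:refl}(2), and this set cannot contain $X$.
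\end{proof}

The next lemma accounts for the values of $\rho(\R u)$ and $\rho(\S u)$. The idea of following a hierarchy of ideals with a single amenable ultrafilter appears in Gitman's argument on completely Ramsey cardinals \cite{Git}. In the last case of our proof, the pair $(M,U)$ also serves as the witness to be reflected.

\begin{lemma}\label{l:ultra}
Assume that Proposition \ref{key} holds at $\kappa$. Let $u$ be a word, let $\Q\in\{\R,\S\}$, and let $(M,U)$ be a $\Q$-pair for $J_u$ with $e\in M$ and $E\in U$. For every extended word $t\in N$ with $\rho(t)<\rho(\Q u)$,
\begin{enumerate}
\item $\Tr_t(Z)\in U$ for all $Z\in U$, and
\item if $d(t)\le d(u)$, then $U\subseteq J_t^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
The model $M$ contains $V_\kappa$, a well-ordering of $V_\kappa$, and $\langle\pi_\alpha\mid\alpha\in E\rangle$. Ideals and tests on cardinals below $\kappa$ are computed correctly in $V_\kappa$. Thus the traces used below are in $M$, and the sequences of witnesses can be chosen in $M$.

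Every list $y\in M$ has a homogeneous set in $U$. Indeed, by amenability the set $a=\{i\mid\{\alpha\mid i\in y_\alpha\}\in U\}$ is in $M$, and $\{\alpha\mid y_\alpha=a\cap\alpha\}\in U$ by normality. By (C1), any sequence in $M$ of sets $p^\alpha\subseteq V_\alpha$ therefore coheres on a member of $U$.

It follows as usual that for each $n$, a regressive $f\in M$ is constant on $[H_n]^n$ for some $H_n\in U$. For $n=1$, make the singletons $\{f(\{\alpha\})\}$ cohere. For $n+1$, make the functions $s\mapsto f(s\cup\{\alpha\})$ on $[\alpha]^n$ cohere, and apply the case $n$ to their union.

For each $t$, (1) implies (2). For if $d(t)\le d(u)$ and $Z\in U\cap J_t$, then $\Tr_t(Z)\in P_{d(t)}\subseteq J_u$ by Lemma \ref{l:refl}(1), whereas $U\subseteq J_u^+$.

We prove (1) by induction on the length of $t$. If it fails for some set, we intersect that set with $E$ and remove its trace and an initial segment. This gives $Z\subseteq E$ in $U$ such that
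\[t\in N_\alpha\quad\text{and}\quad Z\cap\alpha\in J_t(\alpha)\qquad\text{for all }\alpha\in Z.\]

Suppose $t$ is basic. By Fact \ref{f:subtle} at $\alpha$, the set $Z\cap\alpha$ is not subtle for any $\alpha\in Z$. Choose an $\alpha$-list $b^\alpha$ and a club $D^\alpha\subseteq\alpha$ witnessing this. Take $H\subseteq Z$ in $U$ on which these cohere, and shrink it in $U$ to be homogeneous for $\bigcup_{\alpha\in H}b^\alpha$. If $\beta<\alpha$ are in $H$, then $D^\alpha\cap\beta=D^\beta$ is unbounded in $\beta$, so $\beta\in D^\alpha$. Any $\beta<\beta'<\alpha$ in $H$ now contradict the choice of $b^\alpha$ and $D^\alpha$.

Suppose $t$ is a limit. For $\alpha\in Z$, choose a proper initial segment $s^\alpha\in N_\alpha$ of $t$ with $Z\cap\alpha\in J_{s^\alpha}(\alpha)$. Since $e^{-1}(s^\alpha)<\alpha$, the word $s^\alpha$ has a constant value $s$ on a member of $U$. That member is disjoint from $\Tr_s(Z)$, contrary to the inductive hypothesis.

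Finally, suppose $t=\O s$. Choose tests witnessing $Z\cap\alpha\in\O(J_s(\alpha))$, and shrink $Z$ in $U$ so that they cohere. Their union is an $\O$-test $z\in M$ such that
\begin{equation}\label{fail}
Z\cap\alpha\notin\O^{z\restr\alpha}(J_s(\alpha))^+\qquad\text{for all }\alpha\in Z.
\end{equation}
We distinguish four cases.

\emph{Case 1: $\O=\I$.} Take $H\subseteq Z$ in $U$ that is homogeneous for $z$. By induction, there is $\alpha\in H\cap\Tr_s(H)$. This contradicts \eqref{fail}.

\emph{Case 2: $\O=\R$.} Choose $H_n\subseteq Z$ in $U$ with $z$ constant on $[H_n]^n$, and let $H=\bigcap_nH_n$. Again it suffices to show that $H$ meets $\Tr_s(H)$. If $\Q=\S$, then the sequence of the $H_n$ is in $M$, so $H\in U$ and the inductive hypothesis applies. If $\Q=\R$, then $H\notin J_u$, and $s\prec u$ by Lemma \ref{l:rank}(3), so Lemma \ref{l:cons}(2) applies.

\emph{Case 3: $\O=\S$ and $\Q=\R$.} Since $\rho(t)$ is a multiple of $\Theta$ below $\rho(\R u)$, Lemma \ref{l:rank}(1) gives $\rho(t)\le\rho(u)$. As $Z\notin J_u\supseteq K_u$, Proposition \ref{key} provides a $t$-point for $(Z,z)$. This contradicts \eqref{fail}.

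\emph{Case 4: $\O=\Q=\S$.} Here $d(s)<d(u)$, and in particular $s$ is a word. By (2) for $s$, the pair $(M,U)$ is an $\S$-pair for $J_s$. It thus witnesses that $Z\in\S^z(J_s)^+$. Now \eqref{fail} and Lemma \ref{l:refl}(3) give $Z\in P_{d(s)+1}\subseteq J_u$, although $Z\in U$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Proposition \ref{key}]
Assume the proposition at all inaccessibles below $\kappa$. By Lemma \ref{l:rank}(4), comparisons of ranks and degrees pass from $\kappa$ to $\alpha\in E$. We suppress $\pi_\alpha$ when applying results at $\alpha$.

The word $w$ is not basic, since $\rho(v)>0$. If $w$ is a limit, then $\rho(v)<\rho(w)$ by Lemma \ref{l:rank}(2), and we may replace $w$ by a sufficiently long successor initial segment. So write $v=\O u$ and $w=\Q u'$. After removing an initial segment of $X$, we have $v,w\in N_\alpha$ for all $\alpha\in X$. A $v$-point for $(X\cap\alpha,y\restr\alpha)$, computed at such an $\alpha$, is a $v$-point for $(X,y)$.

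\emph{Case 1: $\Q=\I$ and $\rho(v)<\rho(w)$.} Since $X\notin K_w$, there is $\alpha\in X$ with $X\cap\alpha\notin J_{u'}(\alpha)$. As $\rho(v)\le\rho(u')$, Lemma \ref{l:gen} and the proposition at $\alpha$ give a $v$-point.

\emph{Case 2: $\Q=\I$ and $\rho(v)=\rho(w)$.} Then $\O=\I$ and $\rho(u)=\rho(u')$. We make witnesses to failure cohere, as in \cite{Bau75} and \cite[Theorem 3.8]{CH}. Suppose there is no $v$-point, so that
\[B^\beta=\{\nu\in X\cap\beta\mid y_\nu=y_\beta\cap\nu\}\in J_u(\beta)\qquad\text{for all }\beta\in X.\]
Let $t^\beta\in N_\beta$ be the shortest initial segment of $u$ in $N_\beta$ with $B^\beta\in J_{t^\beta}(\beta)$. It is not a limit.

By Fact \ref{f:subtle}, the set $X_0=\{\beta\in X\mid t^\beta\text{ is basic}\}$ is not subtle. Fix a list $\langle z^\beta\mid\beta\in X_0\rangle$ and a club $D$ witnessing this. For $\beta\in X\setminus X_0$, let $z^\beta$ be a test on $\beta$, for the last operator of $t^\beta$, which witnesses $B^\beta\in J_{t^\beta}(\beta)$.

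By (C1) and $X\notin K_w$, there are $\alpha\in X$ and $H\subseteq X\cap D\cap\alpha$ in $J_{u'}(\alpha)^+$ on which the sets $y_\beta$, $z^\beta$ and $\{e^{-1}(t^\beta)\}$ all cohere. Thus $t^\beta$ has a constant value $t$ on $H$. By the choice of $D$ and of the list on $X_0$, this value is not basic. Write $t=\O's$. As $H$ is unbounded in $\alpha$, the set $z=\bigcup_{\beta\in H}z^\beta$ is an $\O'$-test on $\alpha$.

We have $\rho(t)\le\rho(u)=\rho(u')$. So Lemma \ref{l:gen} and the proposition at $\alpha$ give a $t$-point $\beta$ for $(H,z)$. Hence $H\cap\beta\in(\O')^{z^\beta}(J_s(\beta))^+$. But $H\cap\beta\subseteq B^\beta$, which contradicts the choice of $z^\beta$.

\emph{Case 3: $\Q=\R$ and $\rho(v)=\rho(w)$.} By Lemma \ref{l:rank}, $\O=\R$, and $u$ and $u'$ have the same rank and degree. In particular, $u$ is a word. Lemma \ref{l:cons}(1) at $\alpha$ shows that $J_u(\alpha)=J_{u'}(\alpha)$ for every $\alpha\in X$. Thus $X\notin K_w$ directly provides a $v$-point.

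In the remaining cases, $\Q\in\{\R,\S\}$. By Fact \ref{f:models} and (C2), there are $\alpha\in X$ and a $\Q$-pair $(M,U)$ for $J_{u'}(\alpha)$ with $e^\alpha,y\restr\alpha\in M$ and $X\cap\alpha\in U$. Then $E\cap\alpha\in U$, so Lemma \ref{l:ultra} applies to this pair at $\alpha$.

\emph{Case 4: $\Q=\S$ and $\rho(v)=\rho(w)$.} Then $\O=\S$, $d(u)=d(u')$ and $\rho(u)<\rho(w)$. By Lemma \ref{l:ultra}(2), $U\subseteq J_u(\alpha)^+$. So $(M,U)$ witnesses that $\alpha$ is a $v$-point.

\emph{Case 5: $\Q\in\{\R,\S\}$ and $\rho(v)<\rho(w)$.} If $\O\neq\I$, then Lemma \ref{l:ultra}(1) gives an element of $X\cap\Tr_v(X)\cap\alpha$, and this is a $v$-point. If $\O=\I$, take $H\subseteq X\cap\alpha$ in $U$ that is homogeneous for $y\restr\alpha$. Lemma \ref{l:ultra}(1) gives an element of $H\cap\Tr_u(H)$, and this is a $v$-point.
\end{proof}

\section{Generating and comparing ideals}\label{s:main}

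\begin{theorem}\label{main}
Let $v$ and $w$ be words over an inaccessible cardinal $\kappa$.
\begin{enumerate}
\item $J_w=\overline{K_w\cup\Pi^1_{<d(w)}(\kappa)}$.
\item If $\rho(v)\le\rho(w)$, then $K_v\subseteq K_w$ and $\overline{J_v\cup J_w}=\overline{J_w\cup\Pi^1_{<d(v)}(\kappa)}$.
\end{enumerate}
If $J_w$ is proper and $d(w)\ge2$, then the following hold as well.
\begin{enumerate}\setcounter{enumi}{2}
\item $K_v\subseteq K_w$, $K_v\subseteq J_w$ and $\rho(v)\le\rho(w)$ are equivalent.
\item $J_v\subseteq J_w$ if and only if $\rho(v)\le\rho(w)$ and $d(v)\le d(w)$.
\item $X\setminus\Tr_v(X)\in J_w$ for all $X\subseteq\kappa$ if and only if $v\prec w$.
\end{enumerate}
\end{theorem}

The condition $d(w)\ge2$ excludes only the basic words for $\bd$ and $\NS_\kappa$.

\begin{proof}
Items (1) and (2) follow from Lemmas \ref{l:gen} and \ref{l:cons}(1). They show that the inequalities in (3) and (4) are sufficient. If $v\prec w$, then $(X\cap E)\setminus\Tr_v(X)$ is disjoint from its own $v$-trace, and so is in $J_w$ by Lemma \ref{l:cons}(2). Since $\kappa\setminus E\in J_w$, this gives sufficiency in (5).

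One set proves all the converses. Let
\[W=\{\alpha\in E\mid v,w\in N_\alpha\text{ and }J_w(\alpha)\text{ is improper}\}.\]
Lemma \ref{l:non}, applied to $X=\kappa$, gives $W\notin J_w$. Lemma \ref{l:refl}(2) gives $W\in P_{d(w)+1}$. By definition, $W\in K_{\I w}$.

If $\rho(w)<\rho(v)$, then $W\in K_{\I w}\subseteq K_v\subseteq J_v$ by (2). If $d(w)<d(v)$, then $W\in P_{d(v)}\subseteq J_v$. This completes (3) and (4).

For (5), suppose $v\not\prec w$. It suffices to show that $W\cap\Tr_v(W)$ is empty. Let $\alpha$ be in this set. If $v$ and $w$ have the same rank and degree, then $J_v(\alpha)=J_w(\alpha)$ by Lemma \ref{l:cons}(1) at $\alpha$. This ideal is improper, contradicting $\alpha\in\Tr_v(W)$. Otherwise $w\prec v$, and Lemma \ref{l:cons}(2) at $\alpha$ gives $\beta\in W$ with $W\cap\beta\notin J_w(\beta)$. This contradicts the definition of $W$.
\end{proof}

To illustrate the theorem, write $B=\bd$ and suppose that $\S^2(B)$ is proper. The ideals of degree $4$ then form the chain
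\begin{align*}
\Pi^1_3(\kappa)&\subsetneq\I(\Pi^1_1(\kappa))\subsetneq\I^2(B)\subsetneq\I(\R(B))\subsetneq\R(\Pi^1_1(\kappa))\\
&\subsetneq\R(\I(B))\subsetneq\R^2(B)\subsetneq\I(\S(B))\subsetneq\R(\S(B))\\
&\subsetneq\S(\Pi^1_1(\kappa))=\S(\I(B))=\S(\R(B))=\S^2(B).
\end{align*}
Their ranks are $0$, $1$, $2$, $\Omega+1$, $\Omega\cdot3$, $\Omega^2+\Omega\cdot3$, $\Omega^3+\Omega\cdot3$, $\Theta+1$, $\Theta+\Omega\cdot3$ and $\Theta\cdot3$. By Theorem \ref{main}(5), the consistency strength of being proper increases at each proper inclusion.

\section{The optimal form of Baumgartner's lemma}\label{s:baum}

Given an extended word $v$, a set $X\subseteq\kappa$, and a list or regressive function $y$, let
\[A_v(X,y)=\{\alpha\in X\mid\exists H\subseteq X\cap\alpha\ (H\notin J_v(\alpha)\text{ and }H\cup\{\alpha\}\text{ is hom.\ for }y)\}.\]

\begin{theorem}\label{baum}
Let $v$ be an extended word and $w$ a word.
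\begin{enumerate}
\item If $\rho(v)<\rho(w)$, then $X\setminus A_v(X,y)\in K_w$ for all $X\subseteq\kappa$ and all lists $y$.
\item If $\rho(\R v)<\rho(w)$, then $X\setminus A_v(X,f)\in K_w$ for all $X\subseteq\kappa$ and all regressive functions $f$.
\end{enumerate}
If $v$ is a word, $J_w$ is proper and $d(w)\ge2$, then each inequality is necessary for its conclusion, even with $J_w$ in place of $K_w$.
\end{theorem}

\begin{proof}
(1) The set $(X\cap E)\setminus A_v(X,y)$ has no $\I v$-point for $y$. Apply Proposition \ref{key}.

(2) For $\alpha\in E$, define $f^\alpha(s)=f(s\cup\{\alpha\})$ for $s\in[\alpha]^{<\omega}$, and let $y$ be a list coding these functions as in (C1). By (1), it suffices to show that
\[A_{\R v}(X\cap E,y)\subseteq A_v(X,f).\]
Let $B$ witness that $\alpha$ belongs to the left side. Since $B\notin\R(J_v(\alpha))$, there is $H\subseteq B$ in $J_v(\alpha)^+$ that is homogeneous for $f\restr\alpha$. Given $s\in[H]^{<\omega}$, choose $\beta\in H$ above $s$. Coherence gives $f(s\cup\{\alpha\})=f(s\cup\{\beta\})$. So $H\cup\{\alpha\}$ is homogeneous for $f$.

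We turn to necessity. Assume the conclusion of (1) with $J_w$ in place of $K_w$. If $X\notin J_w$, then $A_v(X\cap E\cap D,y)$ is nonempty for every club $D$ and every list $y$, so $X\notin K_{\I v}$. Hence $K_{\I v}\subseteq J_w$, and $\rho(v)<\rho(w)$ by Theorem \ref{main}(3).

Now assume the conclusion of (2) with $J_w$ in place of $K_w$. Given $X$, let $Y=(X\cap E)\setminus\Tr_{\R v}(X)$. For $\alpha\in Y$, choose a regressive $g^\alpha$ on $[\alpha]^{<\omega}$ with no homogeneous subset of $Y\cap\alpha$ in $J_v(\alpha)^+$. Put $f(s\cup\{\alpha\})=g^\alpha(s)$ for $\alpha\in Y$ and $s\in[\alpha]^{<\omega}$, and let $f$ be $0$ elsewhere. Then $f$ is regressive and $A_v(Y,f)$ is empty, so $Y\in J_w$. Theorem \ref{main}(5) gives $\R v\prec w$. If the ranks of these words were equal, their degrees would be equal by Lemma \ref{l:rank}(2) and (3). Hence $\rho(\R v)<\rho(w)$.
\end{proof}

Taking $v=\I^\gamma[\infty]$ and $w=\I^{\gamma+1}[-1]$ in (1) recovers \cite[Theorem 3.8]{CH}, with the exceptional set now in $K_w$. Taking $v=[\infty]$ and $w=\S[-1]$ in (2) recovers \cite[Theorem 3.10]{CH}. In the latter result, $[\infty]$ may be replaced by any extended word in which $\S$ does not occur, since such words have rank below $\Theta$.

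\section{On iterates of a single operator}\label{s:single}

Order the operators by $\I<\R<\S$.

\begin{corollary}\label{c:single}
Suppose $\O,\Q\in\{\I,\R,\S\}$, $0<\gamma,\delta<\kappa^+$ and $\xi,\eta\in\{-1\}\cup\kappa^+$. If $\Q^\delta(\Pi^1_\eta(\kappa))$ is proper, then
\[\O^\gamma(\Pi^1_\xi(\kappa))\subseteq\Q^\delta(\Pi^1_\eta(\kappa))\]
if and only if $\xi+1+2\gamma\le\eta+1+2\delta$ and one of the following holds:
\[\O<\Q,\qquad \O=\Q\text{ and }\gamma\le\delta,\qquad \O=\Q=\S.\]
\end{corollary}

\begin{proof}
Write $\gamma=\omega\cdot a+n$ with $n<\omega$, and let $c=\xi+1+\omega\cdot a$. Then $\O^\gamma[\xi]$ has degree $c+2n$. By induction,
\begin{align*}
\rho(\I^\gamma[\xi])&=\gamma,\\
\rho(\R^\gamma[\xi])&=\Omega^\omega\cdot a+\sum_{k<n}\Omega^{2(n-k)-1}\cdot(c+2k+1),\\
\rho(\S^\gamma[\xi])&=\begin{cases}\Theta\cdot c&\text{if }n=0,\\ \Theta\cdot(c+(2n-1))&\text{if }n>0.\end{cases}
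\end{align*}
These ranks lie below $\Omega$, in $[\Omega,\Theta)$, and at or above $\Theta$, respectively. For $\I$ and $\R$, a longer iterate has larger rank whatever the basic words are, and for fixed $\gamma$ the rank is a nondecreasing function of the degree. For $\S$, the rank is a nondecreasing function of the degree alone. Now apply Theorem \ref{main}(4).
\end{proof}

The same calculation, with $\kappa^+$ in place of $\xi+1$, gives $\rho(\R^\gamma[\infty])<\rho(\R^{\gamma+1}[-1])$. So Theorem \ref{baum}(1) contains the separation from \cite{CLZ} quoted in the introduction, at every level of the Ramsey hierarchy. On the other hand, the necessity part of Theorem \ref{baum} shows that the version for regressive functions in \cite[Question 10.7]{CH} fails whenever $\R^{\gamma+1}(\bd)$ is proper.

The first item below extends \cite[Corollary 9.5]{CH} from one application of $\I$ to all its iterates. The second shows that the analogues for $\S$ of \cite[Corollaries 3.9 and 9.10]{CH} fail.

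\begin{corollary}
Let $\xi\in\{-1\}\cup\kappa^+$, $\gamma<\kappa^+$ and $n<\omega$.
\begin{enumerate}
\item $K_{\I^\gamma[\xi]}$ does not depend on $\xi$, and
\[\I^\gamma(\Pi^1_\xi(\kappa))=\overline{\I^\gamma(\bd)\cup\Pi^1_{<\xi+1+2\gamma}(\kappa)}.\]
If $\gamma$ is a limit ordinal, the same holds for $\R$.
\item $\S(J_u)=\S(J_{u'})$ for all words $u$ and $u'$ of equal degree. In particular,
\[\S^{n+1}(\Pi^1_\xi(\kappa))=\S(\Pi^1_{\xi+2n}(\kappa)).\]
\end{enumerate}
\end{corollary}

\begin{proof}
In each case, the words being compared have equal rank. Apply Theorem \ref{main}(1) and (2).
\end{proof}

One part of our argument applies to all operators that are \emph{ineffable} and \emph{simple} in the sense of \cite[Definitions 7.7 and 7.12]{CH}.

\begin{proposition}
Suppose $\O$ is ineffable and simple, $\gamma,\delta,\xi,\eta<\kappa^+$ are ordinals, and $J=\O^\gamma(\Pi^1_\xi(\kappa))$ is proper. If $\xi+1+2\gamma<\eta+1+2\delta$, then $\O^\delta(\Pi^1_\eta(\kappa))\not\subseteq J$.
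\end{proposition}

\begin{proof}
Let $d=\xi+1+2\gamma$. By \cite[Corollary 7.9 and Lemma 7.14]{CH}, we have $P_d\subseteq J$, and $X\notin J$ is described by a $\Pi^1_d$-formula. The corresponding statements hold for all iterates of $\O$ and at all inaccessibles. Nothing else about the operators was used in the proofs of Lemma \ref{l:refl}(1), (2) and Lemma \ref{l:non}. So, with traces taken with respect to these iterates, the complement of the trace of $\kappa$ lies in $P_{d+1}\setminus J$. But $P_{d+1}\subseteq\O^\delta(\Pi^1_\eta(\kappa))$.
\end{proof}

For $\sigma>0$, the inequality $\xi+1+2\gamma<\xi+\sigma+1+2\gamma$ holds exactly when $\gamma<\sigma\cdot\omega$. Thus, for $\xi\ge0$, the proper containment in \cite[Corollary 9.9]{CH} and the minimality assertion in \cite[Theorem 9.12]{CH} hold for every ineffable and simple operator. Our treatment of ranks, however, depends on the particular operators $\I$, $\R$ and $\S$.

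\begin{question}
Can the rank be extended so that Theorem \ref{main} also covers words containing the operators $\mathbf T$ and $\mathbf{wf}$ of \cite{Holy}?
\end{question}

\begin{thebibliography}{CLHZ24}

\bibitem[Bag19]{Bag}
Joan Bagaria.
\newblock Derived topologies on ordinals and stationary reflection.
\newblock {\em Trans. Amer. Math. Soc.}, 371(3):1981--2002, 2019.

\bibitem[Bau75]{Bau75}
James E. Baumgartner.
\newblock Ineffability properties of cardinals. I.
\newblock In {\em Infinite and finite sets}, Colloq. Math. Soc. J\'anos Bolyai 10, pages 109--130, 1975.

\bibitem[Bau77]{Bau77}
James E. Baumgartner.
\newblock Ineffability properties of cardinals. II.
\newblock In {\em Logic, foundations of mathematics and computability theory}, pages 87--106. Reidel, 1977.

\bibitem[Cod20]{Cod20}
Brent Cody.
\newblock A refinement of the Ramsey hierarchy via indescribability.
\newblock {\em J. Symb. Log.}, 85(2):773--808, 2020.

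\bibitem[Cod24]{Cod24}
Brent Cody.
\newblock Higher indescribability and derived topologies.
\newblock {\em J. Math. Log.}, 2024. arXiv:2102.09598.

\bibitem[CH23]{CH}
Brent Cody and Peter Holy.
\newblock Ideal operators and higher indescribability.
\newblock {\em J. Symb. Log.}, 88(2), 2023. Results are numbered as in arXiv:2105.01776.

\bibitem[CLHZ24]{CLZ}
Brent Cody, Chris Lambie-Hanson, and Jing Zhang.
\newblock Two-cardinal derived topologies, indescribability and Ramseyness.
\newblock arXiv:2401.00266.

\bibitem[Fen90]{Feng}
Qi Feng.
\newblock A hierarchy of Ramsey cardinals.
\newblock {\em Ann. Pure Appl. Logic}, 49(3):257--277, 1990.

\bibitem[Git11]{Git}
Victoria Gitman.
\newblock Ramsey-like cardinals.
\newblock {\em J. Symb. Log.}, 76(2):519--540, 2011.

\bibitem[Hol]{Holy}
Peter Holy.
\newblock Ramsey-like operators.
\newblock {\em Fund. Math.}

\bibitem[HL21]{HL}
Peter Holy and Philipp L\"ucke.
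\newblock Small models, large cardinals, and induced ideals.
\newblock {\em Ann. Pure Appl. Logic}, 172(2):102889, 2021.

\end{thebibliography}

\end{document}
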